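\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Stationary hot spots in convex polygons]{Stationary hot spots in convex polygons\\ with irrational angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex heat conductor starts at constant temperature and its boundary is kept at zero. Chamberland and Siegel conjectured that only a symmetry can keep its hot spot still: in the plane, the conductor should be invariant under a non-trivial rotation. We prove this for every convex polygon whose angles are irrational multiples of $\pi$, whatever the number and the lengths of its sides. Earlier results covered triangles, quadrangles, and circumscribed pentagons and hexagons.
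\par
The proof expands the gradient of the temperature into waves diffracted by the corners, and uses the Stokes phenomenon to separate waves that arrive at the same time. This gives a balance law for broken geodesics, from which the rotation is built. The conjecture remains open for general polygons with a rational angle and for curved conductors.
\end{abstract}

\maketitle

\section{Introduction}

The hottest point of a cooling body usually drifts as time passes, and its position can only be estimated. In a sufficiently symmetric body it can be found exactly, because the symmetry holds it in place. This paper asks whether anything other than symmetry can do so.

Let $\Om$ be a bounded convex domain with boundary $\Ga$, and let $u$ solve
\begin{equation}\label{heat}
u_t=\Delta u \ \mbox{ in } \Om\times(0,\infty),\quad u=0 \ \mbox{ on } \Ga\times(0,\infty),\quad u=1 \ \mbox{ on } \Om\times\{0\}.
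\end{equation}
The function $u(\cdot,t)$ is analytic and, by \cite{BL}, log-concave. Hence it has exactly one critical point, the \textit{hot spot}. For small times the hot spot is near the set of incenters of $\Om$, and for large times it is near the maximum point of the first Dirichlet eigenfunction. Brasco, Magnanini and Salani \cite{BMS} confined it to a subset of $\Om$ defined by reflections. Magnanini and Poggesi \cite{MP} used the inradius to bound the distance to $\Ga$ of hot spots and of related maximum points. We refer to \cite{Ma} for a survey.

The hot spot is \textit{stationary} if it does not depend on $t$. Klamkin \cite{Kl} conjectured that this forces $\Om$ to be centrally symmetric. Gulliver and Willms \cite{GW} and Kawohl \cite{Ka} showed that it does not; the equilateral triangle is a counterexample. Chamberland and Siegel \cite{CS} then conjectured that the hot spot is stationary exactly when the symmetry group of $\Om$ fixes only one point. In the plane, this means that $\Om$ is invariant under a non-trivial rotation.

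The closest earlier results are due to Magnanini and Sakaguchi. They proved in \cite{MS1} that a triangle with a stationary hot spot is equilateral, and that such a quadrangle is a parallelogram. In \cite{MS2} they settled the pentagons and hexagons whose incircle touches every side. To our knowledge, the conjecture has not been proved for other classes of convex polygons. Our main result has no restriction on the number of sides.

\begin{thm}\label{th:main}
Let $\Om\subset\RR^2$ be a convex polygon, none of whose angles is a rational multiple of $\pi$. Then the hot spot of \eqref{heat} is stationary at a point $o$ if and only if $\Om$ is invariant under a non-trivial rotation about $o$.
\end{thm}

The hypothesis holds for almost every choice of the angles, and nothing is assumed about the side lengths. Angles may be equal or rationally related, billiard paths may have equal lengths, and corners may be aligned along them. It is essential to allow this, since a stationary hot spot forces many such coincidences.

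The theorem also applies to the elliptic problem
\begin{equation}\label{elliptic}
-\Delta u^\ve+\ve^{-1}u^\ve=2 \ \mbox{ in } \Om,\qquad u^\ve=0 \ \mbox{ on } \Ga,
\end{equation}
whose maximum point is studied in \cite{MP} as a function of $\ve>0$.

\begin{cor}\label{cor:moves}
Let $\Om$ be as in Theorem \ref{th:main} and have no rotational symmetry, as is always the case when the number of its sides is prime. Then, for each $p\in\Om$, the times at which $p$ is the hot spot have no accumulation point in $(0,\infty)$. The same holds for the values of $\ve$ at which $p$ is the maximum point of $u^\ve$.
\end{cor}

We do not prove the whole planar conjecture. Our method needs corners, and Remark \ref{rem:rational} explains where it fails for rational angles.

The arguments of \cite{MS1,MS2} use the short-time influence of the sides and the vertices on the hot spot. We use the waves that have been diffracted by any number of corners. By the Laplace transform, the gradient at $o$ becomes a sum over broken geodesics, and the terms of each given length must add up to zero. The difficulty is that many geodesics have the same length, so their contributions could cancel by accident. We rule this out for a large class of them. The contributions are exponential integrals, and a linear relation among such integrals survives every Stokes jump. Suitable jumps remove the segments of a geodesic one at a time, and record the length and direction of each. The outcome is a \textit{balance law} (Theorem \ref{th:balance}): the geodesics of a given shape reach $o$ along directions whose signed sum is zero. It produces a rotation of a covering surface, and convexity turns that into a rotation of $\Om$.

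Several tools are borrowed. The closed form of Section \ref{sec:expansion} is that of Fokas \cite{Fo}, and the kernels there are those of Sommerfeld's theory of diffraction; see \cite{CT,Hi} for diffraction on cones and on flat surfaces. Section \ref{sec:stokes} uses Leray's residues \cite{Le}, Pham's homological saddle-point method \cite{Ph} (see also \cite{DH}), and the product theorem of Sebastiani and Thom \cite{ST}. Taking the logarithm of a Stokes operator is \'Ecalle's idea \cite{Ec}.

Section \ref{sec:expansion} derives the expansion. Section \ref{sec:stokes} shows how to recover residues from a relation among its terms. The balance law is proved in Section \ref{sec:balance}, and Theorem \ref{th:main} in Section \ref{sec:symmetry}.

\section{A diffraction expansion for the gradient}\label{sec:expansion}

In this section $\Om$ is any convex polygon, and $o\in\Om$ is the origin. For $s>0$, the function
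$$
w_s(x)=1-s^2\int_0^\infty e^{-s^2t}\,u(x,t)\,dt
$$
solves $\Delta w_s=s^2w_s$ in $\Om$, with $w_s=1$ on $\Ga$. Set $D=\partial_1+i\partial_2$. If the hot spot is stationary at $o$, then
\begin{equation}\label{stationary}
Dw_s(o)=0 \ \mbox{ for every } s>0.
\end{equation}

\subsection{Legs and chains}
Glue two copies of $\overline\Om$ along $\Ga$. The result is a flat sphere $\Si$. At a vertex $v$ where $\Om$ has angle $\alpha_v$, it has a cone point of angle $\beta_v=2\alpha_v<2\pi$. We identify $\Om$ with one face, which orients $\Si$. We set $\chi=1$ on that face and $\chi=-1$ on the other.

A \textit{direction} is the initial unit velocity of a geodesic, and $R_\tau$ turns it counterclockwise by the angle $\tau$. At a vertex $v$, the map $\tau\mapsto R_\tau$ has period $\beta_v$. If a direction $y$ at a vertex points along a side, let $j(y)$ be the value of $\chi$ on its left. Otherwise let $j(y)=0$.

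Suppose that a geodesic reaches a vertex, and let $\check y$ be the direction there that points back along it. The geodesic can be continued as the limit of the parallel geodesics on its left or on its right, that is, along $R_{-\pi}\check y$ or along $R_\pi\check y$. By always making the same choice we obtain the \textit{left ray} and the \textit{right ray} of a direction.

A \textit{leg} $\si$ is an initial segment of a right ray that starts at a vertex and ends at a vertex or at $o$. We write $|\si|>0$ for its length, $y_\si$ for its initial direction, and $\check y_\si$ for the backward direction at its end. If $\si$ ends at $o$, then $\phi_\si$ is the polar angle of $\check y_\si$.

A segment of length $\ell$ crosses at most $C(\ell+1)$ sides, and a leg is determined by its ends and by the faces and sides it crosses. So there are at most $Ce^{C\ell}$ legs of length less than $\ell$. The same bound holds for the \textit{normal segments}, which are defined like legs but start perpendicularly from a point of a closed side.

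A \textit{kernel} of period $\beta$ is a function
$$
K(\tau)=\frac\pi\beta\sum_{\theta \bmod \beta}\rho(\theta)\cot\frac{\pi(\tau-\theta)}\beta
=\lim_{M\to\infty}\sum_{|\theta|<M}\frac{\rho(\theta)}{\tau-\theta},
$$
where $\rho:\RR\to\CC$ is $\beta$-periodic and has finite support modulo $\beta$. It depends linearly on its residue function $\rho$. A \textit{standard pair} in $n\ge0$ variables consists of
\begin{equation}\label{standard}
F=c+\sum_{k=1}^n m_k\cos z_k,\qquad
\omega=\lambda\, e^{iz_n}\prod_{k=1}^nK_k(z_k-z_{k-1})\,dz_1\wedge\dots\wedge dz_n .
\end{equation}
Here $z_0=0$, $c\in\RR$, $m_k>0$, $\lambda\in\CC$, and the $K_k$ are kernels. Its \textit{length} is $c+\sum m_k$. Its integral is
$$
I(s)=\int_{\mathcal C} e^{-sF}\omega,\qquad \mathcal C=\{\re z_k=-k\ve,\ k=1,\dots,n\},
$$
where the lines are oriented upwards and $\ve>0$ is small.

A \textit{chain} is a sequence of legs $\si_1,\dots,\si_n$, where $\si_k$ goes from a vertex $v_k$ to $v_{k+1}$ and $v_{n+1}=o$. We attach to it the standard pair with $c=0$, $m_k=|\si_k|$, $\lambda=(2\pi i)^{-n}e^{i\phi_{\si_n}}$, and residue functions
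\begin{equation}\label{rho}
\begin{aligned}
\rho_1(\tau)&=j(R_{\tau+\pi/2}\,y_{\si_1})+j(R_{\tau-\pi/2}\,y_{\si_1}),\\
\rho_k(\tau)&=\mathbf 1[R_{\tau-\pi}\,y_{\si_k}=\check y_{\si_{k-1}}]-\mathbf 1[R_{\tau+\pi}\,y_{\si_k}=\check y_{\si_{k-1}}],\quad k\ge2.
\end{aligned}
\end{equation}
Thus $K_k$ has period $\beta_{v_k}$.

\subsection{A transform along rays}
Let $s$ be large. Apply $D$ at $o$ to one variable of the Green function of $-\Delta+s^2$ on $\Si$, and call the result $G$. Near a vertex, $G$ is a series in the Bessel modes $I_{2\pi|k|/\beta_v}(sr)\,e^{2\pi ik\theta/\beta_v}$. Since $\beta_v<2\pi$, both $G$ and $\nabla G$ are bounded away from $o$.

Let $y$ be a direction at a point of $\Ga$. Unfold $\Si$ along its left ray, so that the ray becomes the positive $x_1$-axis. For $|\re z|\le\pi/4$, set
$$
e_z=e^{-s(x_1\cos z+x_2\sin z)},\qquad W_z=e_z\,{*dG}-G\,{*de_z},\qquad \mu(y,z)=\int W_z,
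$$
where $*dG=G_{x_1}dx_2-G_{x_2}dx_1$ and the integral is taken along the ray. The form $W_z$ is closed away from $o$. Whenever the ray comes close to $o$, we move the path onto a fixed small circle about $o$, without crossing $o$. If the ray hits $o$, we pass on the left. On this path $|e_z|\le e^{-sx_1\cosh(\im z)/2}$. Hence $\mu(y,z)$ is holomorphic in $z$, and bounded by a constant that does not depend on $y$ or $z$.

For a leg or a normal segment $\si$, set
$$
f_\si(z)=e^{-s|\si|\cos z}\times
\begin{cases}
\mu(R_{-\pi}\check y_\si,z)-\mu(R_\pi\check y_\si,z)&\mbox{if $\si$ ends at a vertex},\\
s\,e^{i\phi_\si}e^{iz}&\mbox{if $\si$ ends at $o$}.
\end{cases}
$$

\begin{lem}\label{lem:ray}
\textup{(i)} For each vertex $v$ there is a constant $C_v$ such that, for every direction $y$ at $v$ and every $z\in i\RR$,
\begin{equation}\label{cauchy}
\mu(y,z)=C_v-\frac1{2\pi i}\sum_\si\int_{i\RR-0}\frac\pi{\beta_v}\cot\frac{\pi(z'-z-\theta_\si)}{\beta_v}\,f_\si(z')\,dz'.
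\end{equation}
The sum is over the legs that start at $v$, and $R_{\theta_\si}y_\si=y$.

\textup{(ii)} We have that
\begin{equation}\label{flux}
Dw_s(o)=-\sum_y j(y)\,\bigl[\mu(R_{\pi/2}\,y,0)+\mu(R_{-\pi/2}\,y,0)\bigr]+\sum_\si \eta_\si f_\si(0).
\end{equation}
Here $y$ runs over the directions at the vertices, $\si$ runs over the normal segments, and $\eta_\si\in\{0,\pm1\}$ does not depend on $s$.
\end{lem}

\begin{proof}
Let $J(y,z)$ be the integral of $W_z$ along the left ray of $y$ minus that along the right ray, which passes $o$ on the right. The two rays agree up to the first vertex or passage through $o$; let $\si$ be this common part. If it ends at a vertex, then
$$
J(y,z)=f_\si(z)+e^{-s|\si|\cos z}J(R_\pi\check y_\si,z).
$$
The same holds if it ends at $o$, because the integral of $W_z$ clockwise around $o$ is $De_z(o)=f_\si(z)$. By iteration, $J(y,z)$ is the sum of $f_\si(z)$ over all initial segments $\si$ of the right ray that end at a vertex or at $o$.

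(i) Fix a direction $y_0$ at $v$ and set $M(\zeta)=\mu(R_{\re\zeta}\,y_0,i\im\zeta)$. This function is bounded and $\beta_v$-periodic. Consider a sector of rays of large length $\ell$. Finitely many of them meet a vertex or $o$, and they cut it into flat sectors. We apply Stokes' theorem to each of these and let $\ell\to\infty$. For $\theta_0\le\re\zeta\le\theta_0+\pi/4$ we find
$$
M(\zeta)=\mu(R_{\theta_0}y_0,\zeta-\theta_0)+\sum_{\theta_0<\theta\le\re\zeta}\ \sum_{y_\si=R_\theta y_0}f_\si(\zeta-\theta).
$$
The series converges uniformly, since $|f_\si(z)|\le Ce^{-s|\si|\cosh(\im z)/2}$ and $s$ is large. If $y_\si=R_\theta y_0$, the function
$$
\frac1{2\beta_v}\int_\RR\cot\frac{\pi(\zeta-\theta-i\xi)}{\beta_v}\,f_\si(i\xi)\,d\xi
$$
is periodic. It is holomorphic except for the jump $f_\si(\zeta-\theta)$ across $\re\zeta=\theta$ and the translates of that jump. Shifting the contour shows that it is bounded by $Ce^{-s|\si|/2}$. So $M$ minus the sum of these functions is entire and bounded, hence constant. This is \eqref{cauchy}.

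(ii) The odd extension of $1-w_s$ to $\Si$ solves $(-\Delta+s^2)w=s^2\chi$. Therefore
$$
Dw_s(o)=-s^2\int_\Si\chi\,G=2\int_\Ga G_\nu,
$$
where $\nu$ points into $\Om$. Take a side and a face, and consider the strip of rays that leave the side perpendicularly into that face. We apply Stokes' theorem to $W_0$ on this strip, as in (i). The integral of $G_{x_1}+sG$ over the side equals $\mu(\cdot,0)$ at its right end, minus $\mu(\cdot,0)$ at its left end, plus a sum of terms $f_\si(0)$ with $\si$ normal. Multiply by the value of $\chi$ on the face, and add over sides and faces. The terms $sG$ cancel and we get \eqref{flux}.
\end{proof}

\begin{prop}[The expansion]\label{prop:expansion}
There is a collection of standard pairs, with finitely many below any given length, such that for every $\Lambda>0$
$$
\frac{Dw_s(o)}s=\sum_{\mathrm{length}\,\le\Lambda}I(s)+O(e^{-s\Lambda}) \ \mbox{ as } s\to+\infty.
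$$
It consists of the pairs attached to the chains and of some pairs with $c>0$.
\end{prop}

\begin{proof}
We insert \eqref{cauchy} into \eqref{flux}, then into each $f_\si$, and so on. At each vertex only differences of values of $\mu$ occur, so the constants $C_v$ drop out. The difference of two cotangent integrals is a convolution in $\im z$. Its Fourier multiplier has the form
$$
\frac{e^{-\theta\xi}-e^{-\theta'\xi}}{1-e^{-\beta_v\xi}},\qquad \theta,\theta'\in[0,\beta_v],
$$
and is bounded by $1$. Multiplication by $e^{-s|\si|\cosh\xi}$ has norm at most $Ce^{-s|\si|/2}$ on $H^1(\RR)$, with $C$ independent of $\si$ and of $s\ge1$. The $H^1$-norm of $f_\si(i\,\cdot)$ is at most $C(s)\,e^{-s|\si|/2}$, and at most $Cs\,e^{-s|\si|/2}$ if $\si$ ends at $o$.

For large $s$ we have $\sum_\si Ce^{-s|\si|/4}\le1/2$. Thus the iteration converges, and the terms of length at least $4\Lambda$ contribute $O(se^{-s\Lambda})$. Each term is $s$ times the integral of a standard pair. The first sum in \eqref{flux} gives the chains, with the residues \eqref{rho}. The second gives pairs with $c=|\si|>0$. Finally, each of the finitely many integrals of length in $(\Lambda,4\Lambda)$ is $O(e^{-s\Lambda})$, as we see by taking $\ve$ small.
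\end{proof}

\section{Separating the diffracted waves}\label{sec:stokes}

\subsection{Relative cycles and their grades}
A \textit{model} in $n\ge0$ variables consists of
$$
X=\{z\in\CC^n:\ z_k-z_{k-1}\notin A_k,\ k=1,\dots,n\},\qquad F=c+\sum_{k=1}^nM_k\cos(z_k-\varphi_k).
$$
Here $z_0=0$, the sets $A_k\subset\RR$ are locally finite, $c$ and $\varphi_k$ are real, and $M_k\ge0$. Its \textit{type} is the number $c$ together with the unordered list of the $M_k$. We set $b=|c|+\sum M_k$. A standard pair defines a model, in which $A_k$ is the set of poles of $K_k$.

The removed hyperplanes form $n$ parallel families. A \textit{flat} is either $\CC^n$ or a non-empty intersection of removed hyperplanes. On the hyperplane $z_k-z_{k-1}=a$, two cosines add up to a single one; if $k=1$, the first cosine becomes a constant instead. So each flat, minus the hyperplanes that do not contain it, is again a model, and its number $b$ is not larger.

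\begin{lem}\label{lem:fibration}
The map $F:X\to\CC$ is a locally trivial fibration over $\CC\setminus[-b,b]$.
\end{lem}

\begin{proof}
Let $z\in\CC^n$, with $F(z)$ at distance $d>0$ from $[-b,b]$. On the smallest flat through $z$, one of the terms $w=M\cos(\cdot)$ of $F$ is at distance at least $d/n$ from $[-M,M]$. Its derivative has modulus $|M^2-w^2|^{1/2}\ge d/n$. So, near $z$, any unit vector of $\CC$ lifts to a vector field of size at most $2n/d$ that is tangent to the hyperplanes. A partition of unity gives a global lift with the same properties. Its flow preserves $X$ and exists as long as $F$ stays away from $[-b,b]$.
\end{proof}

Set $X^+=\{z\in X:\im F>0\}$. Using complex coefficients, we define
$$
H(X)=H_n(X,F^{-1}(i))=H_n(X,X^+).
$$
By Lemma \ref{lem:fibration}, the base point $i$ can be moved along any path in $\CC\setminus[-b,b]$.

A \textit{system} is a finite list of models, each with a class $Z\in H(X)$ and a holomorphic form $\omega$ of top degree on $X$. It is \textit{null} if
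$$
\Phi(t)=\sum\int_Z\frac\omega{t-F}
$$
vanishes for large $|t|$. When the base point moves along a path, $\Phi$ changes by the integral of $p(\tau)\,d\tau/(t-\tau)$ along that path. The \textit{density} $p(\tau)=\sum\int_{\partial Z}\omega/dF$ is holomorphic in the base point $\tau$.

We shall use the following observation twice. Suppose that
\begin{equation}\label{jump}
\Phi(t)=\Phi_1(t)+\int_{t_1}^{t_0}\frac{p(\tau)}{t-\tau}\,d\tau,
\end{equation}
where $\Phi_1$ is holomorphic outside a compact convex set that contains $t_1$ but not $t_0$. \textit{If $\Phi$ extends holomorphically to $\CC\setminus\{t_0\}$, then $p=0$ and $\Phi=0$.} Indeed, $2\pi i\,p$ is the jump of $\Phi$ across the segment near $t_0$, so $p=0$. Then $\Phi$ is entire and vanishes at infinity.

For $x\in\RR$, let $X_{x,\delta}=\{z\in X:|F-x|<\delta\}$. A class has \textit{grade} $x$ if, for every $\delta>0$, it comes from $H_n(X_{x,\delta},X_{x,\delta}\cap X^+)$.

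\begin{lem}[Grading]\label{lem:grading}
Each $Z\in H(X)$ is in a unique way a finite sum of classes $P_xZ$ of grades $x\in[-b,b]$. A null system has zero density, and it stays null if $P_x$ is applied to all its classes.
\end{lem}

\begin{proof}
(i) Write $z=\xi+i\eta$. Let $Z$ be a compact cycle modulo $X^+$, on which $\xi$ ranges in a compact set $B$. The deformation that fixes $\xi$ and multiplies every $\sinh\eta_k$ by the same factor $\kappa\in(0,1]$ preserves $X$, and multiplies $\im F$ by $\kappa$. So we can make $\eta$ as small as we like on $Z$, without changing $B$.

Let $V$ be the finite set of critical values of $F$ on the flats that meet $B$. Fix a small $\delta$. By a partition of unity, there is a real vector field $\mathbf v(\xi)$, tangent to the hyperplanes, with $dF(\mathbf v)\ge1$ at the points of $B$ where $\operatorname{dist}(F,V)\ge\delta/4$. Multiply it by a non-negative cut-off that vanishes at the other points of $B$ and equals $1$ where $\operatorname{dist}(F,V)\ge\delta/2$.

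The deformation $z\mapsto z+i\tau\mathbf v(\xi)$ preserves $X$. While the imaginary parts stay small, it does not decrease $\im F$, and it increases $\im F$ at rate at least $1/2$ where the cut-off is $1$. We run it for a short fixed time, after making $\eta$ much smaller still. Then $Z$ lies in the union of $X^+$ and of the disjoint sets $X_{x,\delta}$, $x\in V$. By subdivision, $Z=\sum_{x\in V}Z_x$ modulo $X^+$, with $Z_x$ a relative cycle in $X_{x,\delta}$.

(ii) Decompose in this way the classes of a null system, and write $\Phi=\sum\Phi_x$ accordingly. Move $\partial Z_x$ along straight lines to the fibre over a point of the segment from $x$ to $i$, and then to the fibre over $i$. Then $\Phi_x$ has the form \eqref{jump} with $t_0=i$. It is holomorphic outside the convex hull of $i$ and the closed disk of centre $x$ and radius $\delta$. These hulls meet only at $i$, and the complement of their union is connected. Since $\sum\Phi_x=0$, each $\Phi_x$ extends to $\CC\setminus\{i\}$. So it vanishes, together with its density.

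(iii) Suppose that $\sum Z_x=0$. By (ii), $\int_{Z_x}\omega=0$ for every holomorphic $n$-form $\omega$ on $X$. Now $X$ is a Stein manifold and $F^{-1}(i)$ is a smooth hypersurface, or is empty. By the holomorphic de Rham theorem, these forms represent all of $H^n(X,F^{-1}(i))$. Hence $Z_x=0$. This gives uniqueness, and shows that $Z_x$ does not depend on $\delta$.
\end{proof}

\subsection{Stokes operators}
Lemma \ref{lem:grading} also holds for the lower half-plane, with base point $-i$. Moving the base point from $-i$ to $i$ on the left of $[-b,b]$ gives a second grading of $H(X)$, with projections $P_x^-$. Moving it on the right gives projections $P_x^+$. The \textit{Stokes operators} are
$$
S_\pm=\sum_xP_xP_x^\pm .
$$
We let $L_\pm$ be the power series of $\log S_\pm$ in $S_\pm-1$, truncated at an order larger than the number of variables of all the models at hand.

A null system has zero density, so it stays null when the base point moves. Hence \textit{$P_x$ and $L_\pm$ preserve null systems}. They commute with the maps $H(X)\to H(X')$, where $X'$ is obtained by putting back some families of hyperplanes. They also commute with Leray's tube maps. Indeed, all these maps respect the three gradings.

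We now compute in one variable, with $F=m\cos z$ and $m>0$. For $k\in\ZZ$, let $\delta_k$ be the curve through $k\pi$ on which $\cos z-(-1)^k\in i[0,\infty)$, oriented upwards. We indent it slightly if $k\pi\in A_1$. For $a\in A_1$, let $\gamma_a$ be a small positive circle about $a$. These classes span $H(X)$, and their grades are $(-1)^km$ and $m\cos a$. Set $U\delta_k=\delta_{k-1}+\delta_{k+1}$.

\begin{lem}\label{lem:one}
The operator $S_--1$ annihilates the circles and the $\delta_k$ with $k$ odd. For $k$ even,
\begin{equation}\label{one}
(S_--1)\,\delta_k=U\delta_k-\sum_{0<|a-k\pi|<\pi}\sgn(a-k\pi)\,\gamma_a,
\end{equation}
up to circles about $(k\pm1)\pi$. The same holds for $S_+$, with the parities exchanged.
\end{lem}

\begin{proof}
A circle has the same grade in the three gradings. The curve $\delta_0$ goes from $\pi/2-i\infty$ to $-\pi/2+i\infty$. Its complex conjugate, oriented upwards, has grade $m$ for the lower half-plane. If the base point passes on the right, this curve turns into $\delta_0$, up to a circle about $0$. If it passes on the left, the curve goes from $-3\pi/2-i\infty$ to $3\pi/2+i\infty$ and still crosses $\RR$ only at $0$. It is then homologous to
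$$
\delta_{-1}-\delta_0+\delta_1-\sum_{0<|a|<\pi}\sgn(a)\,\gamma_a,
$$
up to circles about $0$ and $\pm\pi$. The map $z\mapsto\bar z+\pi$ exchanges left and right, and gives the corresponding statements for every $k$. The lemma follows from the definition of $S_\pm$.
\end{proof}

Next, let $A_2,\dots,A_n$ be empty and all $M_k>0$. Then $H(X)$ is the tensor product of the $n$ one-variable groups, and grades add. This is the Sebastiani--Thom isomorphism. It is K\"unneth's formula for homology modulo the sets where $\re(e^{-i\vartheta}F)$ is large, so it is compatible with the rotation of $\vartheta$. Thus $S_\pm$ is the tensor product of the one-variable operators. By Lemma \ref{lem:one}, each of these has the form $1+e_k$ with $e_k^2=0$. Hence
\begin{equation}\label{leibniz}
L_\pm=e_1+\dots+e_n .
\end{equation}
On $H(\CC^n)$, therefore, $L_-$ changes a single index from even to odd and lowers the grade by the corresponding $2M_k$. The operator $L_+$ does the opposite. If some $M_k$ is zero, then $H(\CC^n)=0$, because $F$ depends on fewer than $n$ variables.

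For any model with all $M_k>0$, a product $\delta_{l_1}\otimes\dots\otimes\delta_{l_n}\in H(\CC^n)$ whose indices have the same parity \textit{lifts} to $H(X)$. In fact, it is represented by the lines $\re z_k=\varphi_k+l_k\pi-k\ve$, with a real base point. In particular, the contour $\mathcal C$ is a lift of $\delta_0^{\otimes n}$.

Given $c\in\RR$ and positive numbers $m=(m_1,\dots,m_n)$, set $x_0=c+\sum m_k$ and $x_k=x_{k-1}-2m_k$. Define
$$
\Theta^\downarrow=P_{x_n}L_-P_{x_{n-1}}\cdots L_-P_{x_0},\qquad
\Theta^\uparrow=P_{x_0}L_+P_{x_1}\cdots L_+P_{x_n},\qquad
\Theta_{c,m}=\Theta^\uparrow\Theta^\downarrow .
$$
If the type is $(c,m)$, then $\Theta^\downarrow$ and $\Theta^\uparrow$ act on the grades $x_0$ and $x_n$ of $H(\CC^n)$ as $U^{\otimes n}$, times a positive constant that depends only on $m$.

We say that $\Theta=\Theta_{c,m}$ \textit{kills} a flat if it vanishes on the group $H$ of the whole flat, with no hyperplanes removed. By \eqref{leibniz}, a flat that is not of type $(c,m)$ is killed in each of the following cases:
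\begin{equation}\label{killed}
\mbox{it has at most $n$ variables;}\qquad\mbox{or}\qquad c=0 \ \mbox{ and } \ b\le\textstyle\sum m_k.
\end{equation}

\begin{lem}\label{lem:reduction}
Let $X$ be a model in any number of variables.

\textup{(i)} Let $X'$ be obtained by putting back some families of hyperplanes. Suppose that $\Theta$ kills every flat of $X$ that lies in one of these hyperplanes. Then a power of $\Theta$ vanishes on the kernel of $H(X)\to H(X')$.

\textup{(ii)} Suppose that $\Theta$ kills every flat that is not of type $(c,m)$. Then, for large $N$, each class in $\Theta^NH(X)$ is a sum of iterated tubes over classes of the models on the flats of type $(c,m)$.
\end{lem}

\begin{proof}
Put back one family, say the $k$-th, and call the result $X''$. Let $X_a$ be the model $X''\cap\{z_k-z_{k-1}=a\}$. Leray's sequence
$$
\bigoplus_{a\in A_k}H(X_a)\xrightarrow{\ \mathrm{tube}\ }H(X)\longrightarrow H(X'')
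$$
is exact and commutes with $\Theta$. We argue by induction on the number of variables, and then on the number of non-empty families.

(i) Choose the $k$-th family among those put back in $X'$. If $Z$ is in the kernel, then by induction some $\Theta^NZ$ vanishes in $H(X'')$. So it is a sum of tubes. All flats of $X_a$ are killed, so by induction a power of $\Theta$ vanishes on $H(X_a)$.

(ii) There is nothing to prove if $X$ has type $(c,m)$, or if no hyperplane is removed. Otherwise, by induction, the image of some $\Theta^NZ$ in $H(X'')$ is a sum of iterated tubes over classes $Z'$ of grade $x_0$, on flats of type $(c,m)$. The image of $Z'$ in the whole flat has a lift $Z''$ that avoids the $k$-th family too. By (i) and \eqref{killed}, a power of $\Theta$ annihilates $Z'-Z''$. So, for larger $N$, the class $\Theta^NZ$ differs from a sum of the required form by tubes over classes of the $X_a$. We apply the inductive hypothesis to these.
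\end{proof}

\subsection{Recovering the residues}
The \textit{residue} of the form \eqref{standard} at $a\in\RR^n$ is $\lambda e^{ia_n}\prod\rho_k(a_k-a_{k-1})$, where $a_0=0$.

\begin{prop}\label{prop:residues}
Consider a null system of standard pairs of type $(c,m)$, whose kernels have periods that are irrational multiples of $\pi$. Suppose that, for some $N\ge0$, all its classes have the image $(U^N\delta_0)^{\otimes n}$ in $H(\CC^n)$. Let $r(a)$ be the sum of the residues of those pairs in which $m_1,\dots,m_n$ appear in this order. Then
\begin{equation}\label{antisym}
\sum_{\epsilon\in\{\pm1\}^n}\epsilon_1\cdots\epsilon_n\;r(\epsilon_1a_1,\dots,\epsilon_na_n)=0,
\end{equation}
provided that no $\cos a_k$ lies in the finite set $\mathcal E=\{0,\,\pm(1-2m_l/m_{l'}):1\le l,l'\le n\}$.
\end{prop}

\begin{proof}
We use induction on $n$. For $n=0$ the claim is the definition of a null system. Let $n\ge1$, and note that $\pm1\in\mathcal E$.

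By applying $\Theta^\downarrow$ and $\Theta^\uparrow$ alternately, we can replace $N$ by any larger integer. The classes then have grade $x_0$ if $N$ is even, and grade $x_n$ if $N$ is odd. We next apply
$$
P_{x_0-m_1(1-\cos a_1)}\,L_- \ \mbox{ if $N$ is even},\qquad
P_{x_n+m_1(1+\cos a_1)}\,L_+ \ \mbox{ if $N$ is odd}.
$$

Fix a member of the system. Let $M_1$ be the coefficient of its first cosine, and let $X'$ be obtained by putting back all families but the first. In $H(X')$, its class was $(U^N\delta_0)^{\otimes n}$ plus terms whose first factor is a circle. The change of grade is not one of the numbers $2m_l$, because $\cos a_1\notin\mathcal E$. So only the sum in \eqref{one} contributes, and the new class in $H(X')$ is
$$
-\sum_{a}W_N(a)\,\gamma_a\otimes(U^N\delta_0)^{\otimes(n-1)},\qquad
W_N(a)=\sgn(a-k\pi)\binom N{(N+k)/2}.
$$
Here $a$ runs over the poles with $M_1(1\mp\cos a)=m_1(1\mp\cos a_1)$, the upper sign being for even $N$. The integer $k$ is determined by $k\equiv N \pmod 2$ and $|a-k\pi|<\pi$. Thus, in $H(X)$, the new class is a sum of tubes around the hyperplanes $z_1=a$, plus a class in the kernel of $H(X)\to H(X')$.

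Set $c'=c+m_1\cos a_1$ and $m'=(m_2,\dots,m_n)$. We apply a high power of $\Theta_{c',m'}$, preceded by its factor $\Theta^\uparrow$ if $N$ is odd. A flat that lies in a hyperplane of the second or a later family either has the constant $c\ne c'$ or has fewer than $n-1$ variables. By \eqref{killed} and Lemma \ref{lem:reduction}\,(i), the class in the kernel disappears. So do the tubes with $M_1\ne m_1$, since they have the wrong type.

We evaluate the remaining tubes by the residue formula. This gives a null system of standard pairs of type $(c',m')$, to which the inductive hypothesis applies. Hence, for all large $N$,
\begin{gather*}
\sum_{\cos a=\cos a_1}W_N(a)\,g(a)=0,\ \mbox{ where}\\
g(a)=\sum_{\epsilon_2,\dots,\epsilon_n}\epsilon_2\cdots\epsilon_n\,r(a,\epsilon_2a_2,\dots,\epsilon_na_n).
\end{gather*}

Let $b_k$ be the point of $(k\pi,(k+1)\pi)$ with $\cos b_k=\cos a_1$. Since the periods are irrational multiples of $\pi$, only finitely many $g(b_k)$ are non-zero. With $d_k=g(b_k)-g(b_{k-1})$, our identity reads
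$$
\sum_{k\equiv N\ (\mathrm{mod}\ 2)}\binom N{(N+k)/2}\,d_k=0 .
$$
Fix the parity of $N$ and divide by the largest binomial coefficient. The coefficients become rational functions of $N$, and each increase of $|k|$ brings a new pole. Therefore $d_k+d_{-k}=0$ for all $k$. Since $-b_k=b_{-k-1}$, this says that $g(b_k)-g(-b_k)$ does not depend on $k$. It vanishes for large $k$, so $g(a_1)=g(-a_1)$. This is \eqref{antisym}.
\end{proof}

\section{A balance law for chains}\label{sec:balance}

From now on we assume that \eqref{stationary} holds and that no angle of $\Om$ is a rational multiple of $\pi$.

The contour $\mathcal C$ of a standard pair defines a class in $H(X)$ as follows. Take $\Lambda$ larger than the length, and cut $\mathcal C$ at $\re F=\Lambda$. Move its boundary to the fibre over $\Lambda$, keeping $\re F$ fixed. Then move the base point to $i$ through the upper half-plane.

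\begin{lem}\label{lem:null}
With these classes, the pairs of Proposition \ref{prop:expansion} that have a given length $T$ form a null system.
\end{lem}

\begin{proof}
Let $\Lambda$ be a positive number that is not a length. Consider all pairs of length less than $\Lambda$, with base point $\Lambda$. Each $\int_Ze^{-sF}\omega$ differs from $I(s)$ by $O(e^{-s\Lambda})$. By \eqref{stationary} and Proposition \ref{prop:expansion}, their sum is $O(e^{-s\Lambda})$. Thus
$$
\Phi(t)=-\int_0^\infty e^{st}\Bigl(\sum\int_Ze^{-sF}\omega\Bigr)ds
$$
extends holomorphically to $\re t<\Lambda$. By letting $\ve\to0$ in $\mathcal C$, we see that $\Phi$ is also holomorphic outside $[0,\Lambda]$. It has the form \eqref{jump} with $t_0=\Lambda$, so it vanishes together with its density. Hence it still vanishes when the base point is moved to $i$. We conclude by comparing values of $\Lambda$ just above and just below $T$.
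\end{proof}

We call two vertices \textit{commensurable} if the ratio of their angles is rational. The angles add up to a multiple of $\pi$, so not all vertices are commensurable. Let $\ell_*$ be the least length of a leg that joins two incommensurable vertices. We call a leg \textit{special} if it joins two such vertices and has length $\ell_*$. A chain is \textit{special} if its first leg is special.

For $m=(m_1,\dots,m_n)$ and $\tau\in\RR^n$, set
\begin{equation}\label{defh}
h_m(\tau)=\sum e^{i\phi_{\si_n}}\,j(R_{\tau_1}y_{\si_1})\prod_{k=2}^n\mathbf 1[R_{\tau_k}y_{\si_k}=\check y_{\si_{k-1}}],
\end{equation}
where the sum is over the special chains with $|\si_k|=m_k$ for all $k$. Thus $h_m(\tau)$ is a signed sum of the directions at $o$ of the special chains with given lengths and angles.

\begin{thm}[Balance law]\label{th:balance}
All the functions $h_m$ vanish identically.
\end{thm}

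\begin{proof}
Suppose that $h_m\ne0$, and let $T=\sum m_k$. Among such $m$ with this sum, choose one whose number $n$ of entries is largest. Note that $n\ge2$ and $m_1=\ell_*$.

The special chains with given lengths $m'$ have the same $F$ and the same contour. By \eqref{rho}, the sum of their forms vanishes if $h_{m'}=0$. So we can discard the special chains with more than $n$ legs from the null system of Lemma \ref{lem:null}.

(i) \textit{Reduction to one type.} We apply $\Theta_{0,m}^N$ with $N$ large. Every flat has $b\le T$, so by \eqref{killed} we can use Lemma \ref{lem:reduction}\,(ii). The residue formula then gives a null system of type $(0,m)$. Its members are the chains of that type, and the residues of chains with more legs on flats of that type.

On such a flat the amplitudes add up to $T$. So $z_1$ is not fixed, and variables that are tied together differ by multiples of $2\pi$. The residue on the flat is therefore a standard pair. It is obtained by grouping consecutive legs into blocks, adding their lengths, and keeping a translate of the kernel at the first vertex of each block.

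Suppose that the first block has total length $\ell_*$ and joins incommensurable vertices. Then one of its legs joins incommensurable vertices. By the minimality of $\ell_*$, that leg is the whole block, so the chain is special and has been discarded. Hence, in every member whose coefficients are $m_1,\dots,m_n$ in this order, either the member is a special chain with $n$ legs, or its first two kernels have commensurable periods.

All classes have grade $T$. We write each as a combination of classes whose images in $H(\CC^n)$ are single products of curves $\delta_k$ with $k$ even. We then translate the variables by multiples of $2\pi$, so that all these images become $\delta_0^{\otimes n}$. Proposition \ref{prop:residues} now gives \eqref{antisym} for $r=r_1+r_2$.

Here $r_2$ comes from pairs whose first two periods are commensurable. The special chains give
$$
r_1(a)=e^{ia_n}\,\psi(a_1,a_2-a_1,\dots,a_n-a_{n-1}),\qquad \psi=\mathcal P h_m .
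$$
The operator $\mathcal P$ is a non-zero Laurent polynomial in the translations of the variables $\tau_k$ by $\pi/2$. Up to a constant, it is the product of the operators that appear in \eqref{rho} and of the one that comes from $(U^{2N})^{\otimes n}$.

(ii) \textit{We show that $\psi=0$.} The function $\psi$ is a finite sum of products $\prod\psi_k(\tau_k)$. Each factor is periodic and has locally finite support, and the first two periods are incommensurable. Group these products according to the commensurability classes of their $n$ periods.

If $\psi(\tau^0)\ne0$, some group has a sum $A\ne0$ at $\tau^0$. Let $p_1,\dots,p_n$ be common periods for that group. For $l\in\ZZ^n$, set
$$
\tau_k=\tau_k^0+l_kp_k,\qquad a_k=\tau_1+\dots+\tau_k .
$$
The following statements hold for all $l$ outside a set of density zero.
\begin{itemize}
\item No $\cos a_k$ lies in $\mathcal E$, because $p_k/\pi$ is irrational.
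\item The other groups vanish at $\pm\tau$, because two progressions with incommensurable steps have at most one common point.
\item $r_2$ vanishes at all the points $(\epsilon_ka_k)_k$. Otherwise $a_1$ and $a_2$ would both lie in given cosets of one group $\beta\QQ$, taken from a finite list. But $p_1$ and $p_2$ cannot both belong to $\beta\QQ$.
\item $r_1$ vanishes at $(\epsilon_ka_k)_k$ unless all the signs are equal. Indeed, $\epsilon_k\ne\epsilon_{k-1}$ requires $a_k+a_{k-1}$ to lie in one of finitely many progressions. This sum involves both $l_1p_1$ and $l_2p_2$. So, once the other indices are fixed, $(l_1,l_2)$ is confined to finitely many lines.
\end{itemize}
For these $l$, identity \eqref{antisym} reads $Ae^{ia_n}+A'e^{-ia_n}=0$, with $A'$ independent of $l$. This is impossible, since $A\ne0$ and $p_n/\pi$ is irrational.

(iii) We have shown that $\mathcal Ph_m=0$. Since the angles are irrational multiples of $\pi$, the function $h_m$ has finite support on each coset of $(\frac\pi2\ZZ)^n$. The ring of Laurent polynomials has no zero divisors, so $h_m=0$. This is a contradiction.
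\end{proof}

\section{From the balance law to symmetry}\label{sec:symmetry}

\subsection{A rotation of the covering surface}
We now read the chains backwards, starting from $o$. Let $x_\phi$ be the direction at $o$ with polar angle $\phi$. Define a partial map $E_\ell$ on directions by $E_\ell\,\check y_\si=y_\si$, for the legs $\si$ of length $\ell$. Let $E_\ell^0$ be its restriction to the legs with no vertex in their interior, and $E_*$ its restriction to the special legs. By minimality, a special leg has no vertex in its interior.

Theorem \ref{th:balance} says that
\begin{equation}\label{words}
\sum_{\phi}e^{i\phi}\,j\bigl(R_{\tau_1}E_*R_{\tau_2}E_{m_2}\cdots R_{\tau_n}E_{m_n}x_\phi\bigr)=0,
\end{equation}
where undefined terms count as zero. As linear maps on formal sums of directions,
$$
E_\ell=E^0_\ell+\sum_{0<t<\ell}E_{\ell-t}R_{-\pi}E^0_t .
$$
By induction on $\ell$, each $E^0_\ell$ is a finite combination of products of the maps $E_t$ and $R_{-\pi}$. So \eqref{words} also holds with $E^0_{m_k}$ in place of $E_{m_k}$.

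A \textit{word} is a composition of maps $R_\tau$ and $E^0_\ell$, acting on directions at vertices. On these directions $E^0_\ell$ is a partial involution, so the inverse of a word is a word. Two directions are \textit{twins} if the same words are defined on them.

Let $\widetilde\Si$ be the metric completion of the universal cover of $\Si$ minus its vertices. We call the added points vertices too. Words act transitively on the directions at these vertices. Let $\mathcal I$ be the isometry group of $\widetilde\Si$.

An element of $\mathcal I$ is determined by its effect on the orientation and on one lifted side. There are only finitely many legs of a given length, so the deck group has finite index in $\mathcal I$. In particular, $\mathcal I$ acts properly discontinuously away from the vertices.

\begin{lem}\label{lem:twins}
Two directions at vertices of $\widetilde\Si$ are twins if and only if an orientation-preserving element of $\mathcal I$ maps one to the other.
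\end{lem}

\begin{proof}
Such an element commutes with all words, which gives one implication. Conversely, let $y$ and $y'$ be twins. Triangulate the two faces of $\Si$ by diagonals, and lift the triangulation. After turning $y$ and $y'$ by the same angle, we may suppose that $y$ points along a side of a triangle.

For each $\tau$, the geodesics of $R_\tau y$ and $R_\tau y'$ first meet a vertex at the same distance, if at all. Hence the polar coordinates based on $y$ and $y'$ define a local isometry of that triangle into $\widetilde\Si$, which sends only its corners to vertices. At the other two corners, corresponding directions are again twins. So the map extends to the adjacent triangles.

The dual graph of the lifted triangulation is a tree, so the map extends to all of $\widetilde\Si$. By exchanging $y$ and $y'$ we obtain its inverse.
\end{proof}

Fix a lift $\tilde o$ of $o$. The orientation-preserving elements of $\mathcal I$ that fix $\tilde o$ form a finite cyclic group. Let $q$ be its order, and let $\varrho$ be the generator that turns by $2\pi/q$.

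\begin{lem}\label{lem:cyclic}
For every direction $y$ at a vertex of $\widetilde\Si$ and every $\tau$,
\begin{equation}\label{cyclic}
\sum_{l=0}^{q-1}e^{2\pi il/q}\,j(R_\tau E_*\varrho^ly)=0 .
\end{equation}
In particular, $q\ge2$.
\end{lem}

\begin{proof}
Let $\ell$ be the distance from $o$ to the nearest vertex, and set $y_\phi=E^0_\ell x_\phi$, lifted from $\tilde o$. This is defined for finitely many $\phi$. Choose a word $g_0$ such that the set $\mathcal A$ of the $\phi$ for which $g_0y_\phi$ is defined is non-empty and minimal.

For any word $g$, the word $g\,g_0^{-1}g_0$ is defined on $y_\phi$ exactly when $\phi\in\mathcal A$ and $gy_\phi$ is defined. By minimality, the $y_\phi$ with $\phi\in\mathcal A$ are twins. Clearly no other $y_\phi$ is their twin. An orientation-preserving isometry that maps $y_\phi$ to $y_{\phi'}$ fixes $\tilde o$ and turns by $\phi'-\phi$. By Lemma \ref{lem:twins}, $\mathcal A$ is therefore a coset of $(2\pi/q)\ZZ$.

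We now use \eqref{words} with the word $g\,g_0^{-1}g_0$. This gives \eqref{cyclic} for $y=gy_\phi$, which is an arbitrary direction. Finally, we can choose $y$ and $\tau$ so that the term with $l=0$ is not zero. Hence $q\ge2$.
\end{proof}

\subsection{The symmetry of the conductor}
It remains to pass from $\widetilde\Si$ to $\Om$. The exchange of the two faces of $\Si$ lifts to a reflection of $\widetilde\Si$ in any given lifted side. This reflection belongs to $\mathcal I$ and changes the sign of $\chi$.

\begin{lem}\label{lem:two}
If $q=2$, then $\Om=-\Om$.
\end{lem}

\begin{proof}
Call a vertex special if it is an end of a special leg. By \eqref{cyclic}, $\varrho$ maps special vertices to special vertices and preserves $j$ at them. So it preserves $\chi$ near them.

Suppose that $\Om\ne-\Om$. Then there is a point $p\in\Om$ such that $-p$ is interior to a side of $\Om$. Let $\tilde p$ be its lift along the segment from $\tilde o$. Then $\varrho\tilde p$ lies on a lifted side. Conjugate the reflection in that side by $\varrho$. We obtain an isometry that fixes $\tilde p$, permutes the special vertices, and changes the sign of $\chi$ near them.

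This isometry permutes the shortest paths from $\tilde p$ to the set of special vertices. By convexity, each of these paths projects to a straight segment in the face $\Om$. So $\chi=1$ along all of them, which is a contradiction.
\end{proof}

\begin{lem}\label{lem:three}
If $q\ge3$, then $\Om$ is invariant under the rotation by $2\pi/q$ about $o$.
\end{lem}

\begin{proof}
Project to $\Si$ the axes of the reflections in $\mathcal I$. Their traces on $\overline\Om$ are chords, which we call \textit{mirrors}. The sides are mirrors. An axis that comes close enough to a vertex must end there, because the vertices of $\widetilde\Si$ are uniformly separated. Together with proper discontinuity, this shows that there are finitely many mirrors. The mirrors through a point of $\overline\Om$ divide the angle of $\Om$ at that point into equal sectors.

Let $Q$ be the part of $\overline\Om$ that lies on the same side as $o$ of every mirror not through $o$. It is a convex polygon. In all but finitely many directions, the distance from $o$ to $\partial Q$ is the first positive time at which the geodesic from $\tilde o$ meets an axis. Since $\varrho$ permutes the axes, $Q$ is invariant under the rotation by $2\pi/q$.

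Moreover, $Q$ contains a vertex $v$ of $\Om$ nearest to $o$. Otherwise the segment from $o$ to $v$ would cross a mirror. By reflecting its last part we would get a broken path of the same length from $o$ to a vertex, and that path could be shortened.

Suppose that $Q\ne\overline\Om$, so that some side of $Q$ passes through $\Om$. Consider an end of this side. The angle of $Q$ there consists of at most two sectors, because only a mirror through $o$ can enter $Q$. If the end lies on $\Ga$, there is at least one more sector beyond the side. If it lies in $\Om$, the size of the sectors divides $\pi$. In both cases the angle of $Q$ is at most $2\pi/3$.

If the two ends belong to the same orbit of the rotation, then $Q$ is a regular $q$-gon. Otherwise $Q$ has $2q\ge6$ exterior angles of at least $\pi/3$, so it is a hexagon with all angles equal to $2\pi/3$. In either case, the angles of $Q$ are rational multiples of $\pi$. But the angle of $Q$ at $v$ is a rational multiple of $\alpha_v$, which is a contradiction. Hence $Q=\overline\Om$.
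\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:main}]
If $\Om$ is invariant under a non-trivial rotation about $o$, then so is $u(\cdot,t)$, and its only critical point is $o$. Conversely, a stationary hot spot gives \eqref{stationary}. Lemmas \ref{lem:cyclic}, \ref{lem:two} and \ref{lem:three} then provide the rotation.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:moves}]
The functions $t\mapsto\nabla u(p,t)$ and $\ve\mapsto\nabla u^\ve(p)$ are real-analytic on $(0,\infty)$, and $u^\ve=2\ve\,(1-w_s)$ with $s=\ve^{-1/2}$. An accumulation point of the zeros of either function gives \eqref{stationary} at $p$, and hence a rotational symmetry. Finally, a convex polygon with a prime number of sides and a rotational symmetry is regular, so its angles are rational multiples of $\pi$.
\end{proof}

\begin{rem}\label{rem:rational}
Proposition \ref{prop:expansion} and Lemma \ref{lem:null} hold for every convex polygon. The obstacle for rational angles lies in the separation of the waves. At a rational corner the poles are finite in number modulo $2\pi$, so they cannot always be chosen to avoid the set $\mathcal E$. The operator $U$ may also lose information. For instance, at a corner of angle $2\pi/3$ the kernels defined by \eqref{rho} satisfy $K(\tau+\pi)+K(\tau-\pi)=0$. We do not know whether a balance law like Theorem \ref{th:balance} holds in these cases.
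\end{rem}

\end{document}
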